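\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Connection Laplacians under Collapse]{Connection Laplacians under Collapse with a Lower Ricci Bound}
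\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In order to extend the spectral theory of Ricci limit spaces from functions to sections of vector bundles, we identify the limits of connection Laplacians along sequences of closed manifolds with bounded diameter and Ricci curvature bounded below. Collapse is allowed, and the only assumption on the connections is a bound on the mean square of their curvature. We prove that the limit is a covariant Schr\"odinger operator on a bundle whose rank may drop, but is almost everywhere constant. When the curvature of the connections is bounded pointwise, we also prove that the Gromov-Hausdorff limit of the principal bundles is a locally trivial bundle of homogeneous spaces over an open set of full measure.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fukaya discovered in \cite{Fukaya} that the spectrum of the Laplacian on functions is continuous under collapse with bounded sectional curvature and diameter, provided that one keeps track of the normalized volume. He conjectured that a lower bound on the Ricci curvature could replace the bounds on the sectional curvature, and Cheeger and Colding proved this in \cite{CC}. The limit operator is the Laplacian of the limit metric measure space. Colding and Naber later showed that the cotangent bundle of this space has constant rank almost everywhere \cite{CN}.

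This paper is concerned with the corresponding problem for vector bundles. Suppose that each manifold of the sequence carries a Hermitian bundle of rank $r$ with a unitary connection. Is the limit of the connection Laplacians still a Laplace-type operator on a vector bundle over the limit space?

The known answers are of two kinds. The first kind describes the limit, under additional geometric assumptions. Lott \cite{Lott1,Lott2} treats differential forms and spinors under collapse with bounded sectional curvature. Honda \cite{Honda} treats tensor bundles under a two-sided Ricci bound, without collapse. Hattori \cite{Hattori} applies the theorem of Cheeger and Colding to the principal bundles; a lower Ricci bound on these is obtained from pointwise control of both the curvature $F$ of the connection and its divergence. The second kind of answer is due to Kasue \cite{Kasue}, who makes no assumption on $F$. He proves that a subsequence of the energy forms converges to a closed form on a Hilbert space which, when $r=1$, consists of the sections of a line bundle over an open subset of the limit. These results leave open whether, under a bound on $F$ alone, the limit bundle lives on all of the limit space, whether it has a well-defined rank, and what the limit operator is.

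We answer these questions, in every dimension and rank, assuming only that the mean of $|F|^2$ is bounded. Theorem (\ref{main-thm}) states that the limit bundle has a constant rank $k\leq r$ almost everywhere, and that the limit operator is $\nabla^\ast\nabla+V$ for a metric connection $\nabla$ and a nonnegative potential $V$. Our hypothesis involves no derivative of $F$ and is supercritical in dimension greater than four. If $F$ is bounded pointwise, Theorem (\ref{principal-thm}) adds a statement on Gromov-Hausdorff limits. The fibers of a limit of principal $G$-bundles are quotients of $G$ by closed subgroups, called wane groups by Sol\'orzano \cite{Solorzano}, which can depend on the base point (see also \cite{QT}). We prove that they are all conjugate over an open set of full measure.

A product $X\times S^1$ with a short circle illustrates the issue. Sections of bounded energy survive only over the part of $X$ where the holonomy around the circle has an almost fixed vector. Two circles bound a thin cylinder, so a curvature bound forces their holonomies to be almost conjugate, and the rank cannot vary. Under a lower Ricci bound we have no fibration at our disposal, and no such cylinders.

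We therefore move sections instead of loops. Our main estimate, Theorem (\ref{transport-thm}), shows that parallel transport along the gradient flow of an eigenfunction can send only a logarithmically small part of a section to high frequencies. Transported sections thus survive in the limit, and a zero-one law follows. We prove the estimate by commuting the flow with the heat semigroup, a device introduced for functions by Ambrosio and Trevisan \cite{AT} in the theory of DiPerna and Lions \cite{DL}. Logarithmic estimates for scalar transport, and the averaging over scales which produces them, are found in \cite{CDL,BJ}. Flows were used to compare distant points of a limit space in \cite{CN,KW,BS}. To construct the limit, we compare modules of sections over different spaces through the inner products of matched families of their elements, as in \cite{Latremoliere}.

In summary, we first recall the scalar theory and prove the transport estimate. We then construct the limit bundle, show that its rank is constant, identify the limit operator, and treat principal bundles. The last section shows by examples that every rank $k\leq r$ occurs, that potentials do appear, and that the curvature bound cannot be omitted. We do not know whether the exponent $2$ in this bound can be lowered.

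\section{Ricci Limit Spaces}

\begin{notation}
Manifolds are closed and connected. Integrals and $L^p$ norms refer to the Riemannian measure normalized to have mass $1$, and $\Delta=d^\ast d$. Pointwise inner products are denoted by $\ip{\cdot}{\cdot}$ and $L^2$ inner products by $(\cdot|\cdot)$. Both are linear in the first variable.
\end{notation}

\begin{hypothesis}\label{base-hyp}
Let $(M_i)_{i\in\N}$ be Riemannian $n$-manifolds with $\Ric\geq-\kappa$, where $\kappa\geq0$, and with diameter at most $D$. Let $m_i$ be their normalized measures. We assume that $(M_i,m_i)$ converges to $(X,m)$ in the measured Gromov-Hausdorff sense, and we leave aside the trivial case where $X$ is a point. We embed all these spaces isometrically in a compact metric space $Z$, so that $M_i\to X$ for the Hausdorff distance and $m_i\to m$ weakly.
\end{hypothesis}

The curvature and diameter bounds imply that the heat kernel at time $1$ is bounded, and that a Sobolev inequality:
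\begin{equation}\label{sobolev-eq}
\|f\|_{2q}\leq C\left(\|df\|_2+\|f\|_2\right)
\end{equation}
holds for some $q>1$, with constants depending only on $n$, $\kappa$ and $D$ \cite{LY,SC}. All that we need to know about $X$ is contained in the next statement.

\begin{theorem}[{\cite[Sections 6 and 7]{CC}}]\label{CC-thm}
Let Hypothesis (\ref{base-hyp}) be given. The measure $m$ has full support. There are a measurable field $T^\ast X$ of finite dimensional Euclidean spaces and a closed differential $d:W^{1,2}(X)\to L^2(T^\ast X)$, which satisfies the Leibniz rule on bounded functions and whose range generates $T^\ast X$. The operator $\Delta=d^\ast d$ has discrete spectrum $0=\mu_0<\mu_1\leq\cdots$, and the eigenvalues $\mu_j^i$ of $M_i$ converge to $\mu_j$. Along a subsequence, orthonormal bases $(g^i_j)_j$ of real eigenfunctions of $M_i$ converge uniformly, term by term, to such a basis $(g_j)_j$ for $X$.
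\end{theorem}

We fix this subsequence. Since the span of the $g_j$ is dense in $W^{1,2}(X)$, the covectors $dg_j(x)$ span $T_x^\ast X$ for almost every $x$.

\begin{definition}
Functions $f_i\in L^2(m_i)$ converge \emph{weakly} to $f\in L^2(m)$ when their norms are bounded and $\int\varphi f_i\,dm_i\to\int\varphi f\,dm$ for all $\varphi\in C(Z)$. They converge \emph{strongly} when, in addition, $\|f_i\|_2\to\|f\|_2$.
\end{definition}

\begin{remark}\label{convergence-rmk}
We use the standard properties of these notions (see \cite{AH}). Bounded sequences have weakly convergent subsequences, weak limits preserve inequalities, and the $L^2$ product of a weakly and a strongly convergent sequence converges. Strong convergence means that for all $\delta>0$ there is $\varphi\in C(Z)$ with $\|f-\varphi\|_2<\delta$ and $\limsup_i\|f_i-\varphi\|_2<\delta$; for uniformly bounded sequences, it suffices to check this with $L^1$ norms. Consequently, a continuous function of finitely many uniformly bounded, strongly convergent sequences converges strongly, and multiplication by such a sequence preserves weak convergence.

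Last, a sequence which is bounded in $W^{1,2}$ has a strongly convergent subsequence. Indeed, the part of $f_i$ orthogonal to $g^i_0,\ldots,g^i_N$ has squared norm at most $\|df_i\|_2^2/\mu^i_{N+1}$.
\end{remark}

We close this section with the type of structure that we shall find in the limit.

\begin{definition}\label{connection-def}
A \emph{Hermitian bundle} over $X$ is a measurable field $E=(E_x)_{x\in X}$ of complex Hilbert spaces. It has \emph{rank $k$} when $\dim E_x=k$ almost everywhere. A \emph{metric connection} on $E$ is given by:
\begin{enumerate}
\item a unital $\ast$-subalgebra $\mathscr{T}$ of $L^\infty(X)\cap W^{1,2}(X)$, dense in $W^{1,2}(X)$,
\item a $\mathscr{T}$-module $\mathscr{S}$ of bounded sections, dense in $L^2(E)$, with $\ip{\mathscr{S}}{\mathscr{S}}\subseteq\mathscr{T}$,
\item a linear map $\nabla:\mathscr{S}\to L^2(T^\ast X\otimes E)$ such that, for $\varphi\in\mathscr{T}$ and $u,v\in\mathscr{S}$:
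\begin{equation*}
\nabla(\varphi u)=d\varphi\otimes u+\varphi\nabla u\quad\text{and}\quad d\ip{u}{v}=\ip{\nabla u}{v}+\ip{u}{\nabla v}.
\end{equation*}
\end{enumerate}
\end{definition}

\begin{remark}\label{Gram-rmk}
Let $(h_{ab})$ be a countable matrix of measurable functions on $X$ which is positive semidefinite almost everywhere. By separating and completing the finitely supported sequences for the form $h(x)$, we obtain a Hermitian bundle with sections $s_a$ which are total in almost every fiber and satisfy $\ip{s_a}{s_b}=h_{ab}$. We call it the bundle \emph{defined by} $h$. An entrywise weak limit of positive semidefinite matrices is positive semidefinite almost everywhere, as one sees by testing on vectors with rational coordinates.
\end{remark}

\section{Parallel Transport and the Heat Flow}

In this section we work on a single manifold, with the following data.

\begin{hypothesis}\label{bundle-hyp}
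Let $M$ be a Riemannian $n$-manifold with $\Ric\geq-\kappa$ and diameter at most $D$. Let $E$ be a smooth Hermitian vector bundle of rank $r$ over $M$, with a unitary connection $\nabla$ of curvature $F$, and let $W\geq0$ be a smooth self-adjoint endomorphism of $E$. We assume that:
\begin{equation*}
\|F\|_2+\|W\|_2\leq\Lambda,
\end{equation*}
where $|F|^2=\sum_{j,l}\|F_{jl}\|^2$ in an orthonormal frame $(e_j)$ of $TM$. We set:
\begin{equation*}
H=\nabla^\ast\nabla+W,\quad P_s=e^{-sH},\quad Q(u,v)=\int\ip{\nabla u}{\nabla v}+\ip{Wu}{v},\quad Q(u)=Q(u,u).
\end{equation*}
\end{hypothesis}

The case of main interest is $W=0$. In this section, $C$ denotes constants which depend only on $n$, $\kappa$, $D$ and $\Lambda$. Our estimates apply in particular to the trivial line bundle with $H=\Delta$.

Kato's inequality \cite{HSU} gives $|P_su|\leq e^{-s\Delta}|u|$. Thus $P_s$ is a contraction of $L^\infty$, and the kernel of $P_1$ is bounded by $C$. It follows that:
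\begin{equation}\label{Kato-eq}
\operatorname{Tr}P_1\leq Cr,\qquad\text{and}\qquad\|w\|_\infty\leq Ce^{\lambda}\|w\|_2\text{ whenever }Hw=\lambda w.
\end{equation}

We write the Weitzenb\"ock formula so that $F$ is never differentiated. Let $w$ and $\xi$ be smooth sections of $E$ and $T^\ast M\otimes E$, and let $\omega=\nabla w$. We substitute $\nabla_j\omega_l=\nabla_l\omega_j+F_{jl}w$, integrate by parts, and use $\sum_j[\nabla_j,\nabla_l]\omega_j=\sum_j(\Ric_{jl}+F_{jl})\omega_j$. This gives:
\begin{equation}\label{Bochner-eq}
(\nabla\omega|\nabla\xi)=(\nabla\nabla^\ast\nabla w|\xi)+\sum_{j,l}\int\ip{F_{jl}w}{\nabla_j\xi_l}-\ip{(\Ric_{jl}+F_{jl})\omega_j}{\xi_l}.
\end{equation}

\begin{lemma}\label{L4-lemma}
Let Hypothesis (\ref{bundle-hyp}) be given. Every smooth section $w$ satisfies:
\begin{equation*}
\|\nabla^2w\|_2\leq C\left(\|Hw\|_2+\|w\|_\infty\right)\quad\text{and}\quad\|\nabla w\|_4^2\leq C\|w\|_\infty\left(\|Hw\|_2+\|w\|_\infty\right).
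\end{equation*}
\end{lemma}

\begin{proof}
Let $A=\|Hw\|_2+\|w\|_\infty$, so that $\|\nabla^\ast\nabla w\|_2\leq CA$ and $\|\nabla w\|_2\leq A$. We have:
\begin{equation*}
\int|\nabla w|^4=\int\ip{w}{\nabla^\ast(|\nabla w|^2\nabla w)}\leq\|w\|_\infty\int|\nabla w|^2\left(|\nabla^\ast\nabla w|+2|\nabla^2w|\right),
\end{equation*}
and therefore:
\begin{equation}\label{GN-eq}
\|\nabla w\|_4^2\leq\|w\|_\infty\left(CA+2\|\nabla^2w\|_2\right).
\end{equation}
Equation (\ref{Bochner-eq}) with $\xi=\omega$ yields:
\begin{equation*}
\|\nabla^2w\|_2^2\leq\|\nabla^\ast\nabla w\|_2^2+\kappa\|\nabla w\|_2^2+\Lambda\|\nabla w\|_4^2+\Lambda\|w\|_\infty\|\nabla^2w\|_2.
\end{equation*}
By Inequality (\ref{GN-eq}), the right side is at most $CA^2+CA\|\nabla^2w\|_2$. This proves the first estimate, and Inequality (\ref{GN-eq}) then gives the second.
\end{proof}

The next estimate is known (see \cite{BBC}), and we include its short proof.

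\begin{lemma}\label{Lipschitz-lemma}
Let Hypothesis (\ref{bundle-hyp}) be given, with $W=0$ and $\|F\|_\infty\leq\Lambda$. If $Hw=\lambda w$ with $\|w\|_2=1$ and $\lambda\leq L$, then $\|\nabla w\|_\infty\leq C_L$, where $C_L$ depends only on $n,\kappa,D,\Lambda$ and $L$.
\end{lemma}

\begin{proof}
Let $f=(1+|\omega|^2)^{1/2}$ and $\xi=f^{2p-2}\omega$, with $p\geq1$. Then $|df|\leq|\nabla\omega|$ and:
\begin{equation*}
\Re\ip{\nabla\omega}{\nabla\xi}\geq f^{2p-2}|\nabla\omega|^2,\qquad|\nabla\xi|\leq(2p-1)f^{2p-2}|\nabla\omega|.
\end{equation*}
Equations (\ref{Kato-eq}) and (\ref{Bochner-eq}) and Young's inequality give $\int f^{2p-2}|\nabla\omega|^2\leq C_Lp^2\int f^{2p}$. Inequality (\ref{sobolev-eq}), applied to $f^p$, then gives $\|f\|_{2qp}\leq(C_Lp^2)^{1/p}\|f\|_{2p}$. We iterate with $p=1,q,q^2,\ldots$, starting from $\|f\|_2^2=1+\lambda$.
\end{proof}

We now introduce the operators which will carry sections from one region of $M$ to another.

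\begin{definition}
Let $b$ be a smooth vector field on $M$, with flow $\Phi_t$ and Jacobian $J_t=\exp\int_0^t(\dive b)\circ\Phi_\tau\,d\tau$. The \emph{transport} $U_tu$ of a section $u$ is defined at $x$ as $J_t(x)^{1/2}$ times the parallel translate of $u(\Phi_t(x))$ back to $x$ along the flow line. We also set:
\begin{equation*}
\beta(b)=\|b\|_\infty+\|\nabla b\|_2+\|\dive b\|_\infty+\|d\dive b\|_2.
\end{equation*}
\end{definition}

The operators $U_t$ form a unitary group on $L^2(E)$, which preserves smooth sections and has generator $B=\nabla_b+\frac12\dive b$. Moreover:
\begin{equation}\label{covariance-eq}
\ip{U_tu}{U_tv}=J_t\cdot\ip{u}{v}\circ\Phi_t.
\end{equation}

\begin{lemma}\label{commutator-lemma}
Let Hypothesis (\ref{bundle-hyp}) be given, and let $\mathsf{N}(u)=\|u\|_\infty+\|\nabla u\|_4$. For all smooth sections $u$ and $v$:
\begin{equation*}
|Q(Bu,v)+Q(u,Bv)|\leq C\beta(b)\,\mathsf{N}(u)\,\mathsf{N}(v).
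\end{equation*}
\end{lemma}

\begin{proof}
We have $\nabla Bu=(\nabla_b+\frac12\dive b)\nabla u+Su$, where:
\begin{equation*}
(Su)(e_j)=\nabla_{\nabla_jb}\,u+F(e_j,b)u+\tfrac12(e_j\dive b)\,u.
\end{equation*}
The terms involving $\nabla_b+\frac12\dive b$ contribute the integral of $\dive(\ip{\nabla u}{\nabla v}b)$, which vanishes. What remains is:
\begin{equation*}
(Su|\nabla v)+(\nabla u|Sv)+(Bu|Wv)+(Wu|Bv).
\end{equation*}
By H\"older's inequality, $\|Su\|_{4/3}+\|Bu\|_2\leq C\beta(b)\mathsf{N}(u)$ and $\|Wu\|_2\leq\Lambda\mathsf{N}(u)$. The same holds for $v$, and the lemma follows.
\end{proof}

The energy of $U_tu$ involves the exponential of $\nabla b$, over which we have no control. We can nevertheless bound the high frequencies of $U_tu$.

\begin{theorem}\label{transport-thm}
Let Hypothesis (\ref{bundle-hyp}) be given, let $b$ be a smooth vector field, and let $\beta=\beta(b)$. If $u$ is a smooth section, $|t|\leq1$ and $0<\eta<1$, then:
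\begin{equation*}
\big((1-P_\eta)U_tu\,\big|\,U_tu\big)\leq\frac{Q(u)}{|\ln\eta|}+\frac{C\beta e^{\beta}\|u\|_\infty^2}{\sqrt{|\ln\eta|}}.
\end{equation*}
\end{theorem}

\begin{proof}
Write $v=U_tu$, so that $\|v\|_\infty^2\leq e^\beta\|u\|_\infty^2$. For $\sigma\in(0,1]$ and $s\in[0,\sigma]$, let $\Gamma(s)=(BP_sv|P_{\sigma-s}v)$. Since $B$ is skew-symmetric:
\begin{equation*}
\frac{d}{dt}(P_\sigma v|v)=\Gamma(0)-\Gamma(\sigma),\qquad\Gamma'(s)=Q(BP_sv,P_{\sigma-s}v)+Q(P_sv,BP_{\sigma-s}v).
\end{equation*}
Let $a(s)=\sqrt{s}\,\mathsf{N}(P_sv)$. Lemma (\ref{commutator-lemma}) and the substitution $s=\theta\sigma$ give:
\begin{equation}\label{one-scale-eq}
\left|\frac{d}{dt}(P_\sigma v|v)\right|\leq C\beta\int_0^1\frac{a(\theta\sigma)\,a((1-\theta)\sigma)}{\sqrt{\theta(1-\theta)}}\,d\theta.
\end{equation}
By the spectral theorem, $\int_0^\infty s\|HP_sv\|_2^2\,ds\leq\frac14\|v\|_2^2$. Since $\|P_sv\|_\infty\leq\|v\|_\infty$, Lemma (\ref{L4-lemma}) implies:
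\begin{equation}\label{all-scales-eq}
\int_0^1a(s)^4\,\frac{ds}{s}\leq C\|v\|_\infty^2\int_0^1s\left(\|HP_sv\|_2^2+\|v\|_\infty^2\right)ds\leq C\|v\|_\infty^4.
\end{equation}

We now average over scales. Let $\ell=|\ln\eta|$ and $\Pi=\ell^{-1}\int_\eta^1P_\sigma\,\frac{d\sigma}{\sigma}$. We integrate Inequality (\ref{one-scale-eq}) against $d\sigma/\sigma$, and for each $\theta$ we apply H\"older's inequality with exponents $4$, $4$ and $2$. As $d\sigma/\sigma$ is invariant under dilations, Inequality (\ref{all-scales-eq}) gives:
\begin{equation*}
\left|\frac{d}{dt}(\Pi v|v)\right|\leq C\beta\,\ell^{-1/2}\|v\|_\infty^2.
\end{equation*}
The norm $\|v\|_2$ does not depend on $t$, and $1-P_\eta\leq1-\Pi\leq\ell^{-1}H$. The theorem follows by integration from $0$ to $t$.
\end{proof}

\section{The Limit Bundle}

We return to sequences, and we gather the choices which remain in force until the end of Section \ref{operator-sec}.

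\begin{hypothesis}\label{sequence-hyp}
Let Hypothesis (\ref{base-hyp}) be given. For each $i$, let $(M_i,E_i,\nabla,W_i)$ satisfy Hypothesis (\ref{bundle-hyp}), with $r$ and $\Lambda$ independent of $i$. Let $\lambda_1^i\leq\lambda_2^i\leq\cdots$ be the eigenvalues of $H_i$, and let $(s_a^i)_{a\geq1}$ be an orthonormal basis of corresponding eigensections.
\end{hypothesis}

We pass to a subsequence along which each $\lambda_a^i$ converges to some $\lambda_a\in[0,\infty]$, and we set $I=\{a:\lambda_a<\infty\}$. For $a\in I$, Equation (\ref{Kato-eq}) and Lemma (\ref{L4-lemma}) give:
\begin{equation}\label{eigen-bound-eq}
\sup_i\left(\|s_a^i\|_\infty+\|\nabla s_a^i\|_4\right)<\infty.
\end{equation}
For $a,b\in I$, the functions $h^i_{ab}=\ip{s_a^i}{s_b^i}$ are thus bounded in $L^\infty$ and in $W^{1,2}$. Along a further subsequence, they converge strongly to functions $h_{ab}$.

\begin{definition}\label{limit-def}
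The \emph{limit bundle} $E$, with its sections $(s_a)_{a\in I}$, is the bundle defined by $(h_{ab})$. Sections $u_i\in L^2(E_i)$ converge \emph{strongly} to $u\in L^2(E)$ when $\|u_i\|_2\to\|u\|_2$ and $(u_i|s^i_a)\to(u|s_a)$ for all $a\in I$. A sequence $(u_i)$ is \emph{tight} when it is bounded in $L^2$ and:
\begin{equation*}
\lim_{L\to\infty}\sup_i\|1_{(L,\infty)}(H_i)u_i\|_2=0.
\end{equation*}
\end{definition}

The minors of size $r+1$ of $h^i$ vanish, hence so do those of $h$, and $\dim E_x\leq r$ almost everywhere. We also note that a sequence with bounded norm and bounded energy $Q_i(u_i)$ is tight.

\begin{proposition}\label{limit-prop}
Let Hypothesis (\ref{sequence-hyp}) be given. Then:
\begin{enumerate}
\item every tight sequence has a strongly convergent subsequence,
\item $(s_a)_{a\in I}$ is an orthonormal basis of $L^2(E)$,
\item if $u_i\to u$ and $v_i\to v$ strongly, with uniform bounds in $L^\infty$, then $\ip{u_i}{v_i}$ converges strongly to $\ip{u}{v}$.
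\end{enumerate}
\end{proposition}

\begin{proof}
The family $(s_a)$ is orthonormal, since $\int h^i_{ab}\,dm_i\to\int h_{ab}\,dm$. Let $(u_i)$ be tight. Along a subsequence, $(u_i|s_a^i)$ converges to some $c_a$ for each $a\in I$. By Equation (\ref{Kato-eq}), for each $L$ there is a finite subset of $I$ which contains $\{a:\lambda^i_a\leq L\}$ for all large $i$. Tightness then gives $\|u_i\|_2^2\to\sum_a|c_a|^2$. Thus $u_i$ converges strongly to $\sum_ac_as_a$, which proves (1).

Let $\varphi$ be a Lipschitz function on $Z$ and $a\in I$. The sections $\varphi s_a^i$ have bounded energy, and their norms and coefficients converge to those of $\varphi s_a$. By the previous paragraph, Bessel's inequality is an equality for $\varphi s_a$. The sections $\varphi s_a$ are total in $L^2(E)$, so (2) holds.

If $u_i\to u$ strongly and $A\subseteq I$ is finite, then $\|u_i-\sum_{a\in A}(u|s_a)s_a^i\|_2$ converges to $\|u-\sum_{a\in A}(u|s_a)s_a\|_2$, which is small for large $A$ by (2). The same applies to $v_i$. Hence $\ip{u_i}{v_i}$, for large $i$, and $\ip{u}{v}$ are approximated in $L^1$ by one and the same linear combination of the $h^i_{ab}$ and of the $h_{ab}$, respectively. Assertion (3) follows from Remark (\ref{convergence-rmk}).
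\end{proof}

\begin{notation}
We denote by $\Phi^{i,j}_t$, $J_t^{i,j}$ and $U_t^{i,j}$ the flow, the Jacobian and the transport associated with the vector field $\nabla g_j^i$ on $M_i$.
\end{notation}

\begin{proposition}\label{tight-prop}
Let Hypothesis (\ref{sequence-hyp}) be given, and fix $j$ and $t\in[-1,1]$. If $u_i$ are smooth sections with $\sup_i(\|u_i\|_\infty+Q_i(u_i))<\infty$, then $(U^{i,j}_tu_i)_i$ is uniformly bounded and tight.
\end{proposition}

\begin{proof}
We have $\dive\nabla g_j^i=-\mu_j^ig_j^i$. Equation (\ref{Kato-eq}) and Lemmas (\ref{L4-lemma}) and (\ref{Lipschitz-lemma}), applied to functions, show that $\sup_i\beta(\nabla g_j^i)<\infty$. Since $1_{(1/\eta,\infty)}(H_i)\leq2(1-e^{-\eta H_i})$, Theorem (\ref{transport-thm}) gives the result.
\end{proof}

\section{Constant Rank}

A subset of $X$ which the flows $\Phi^{i,j}_t$ cannot leave must be trivial. We make this precise without taking any limit of the flows themselves.

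\begin{lemma}\label{zero-one-lemma}
Let Hypothesis (\ref{base-hyp}) be given. For each $l\in\N$, let $(f_l^i)_i$ be a uniformly bounded sequence of nonnegative functions converging strongly to $f_l$, and let $\Omega=\bigcup_l\{f_l>0\}$. Assume that for all $l$, $j$ and $t\in[-1,1]$, every weak limit of a subsequence of $(f_l^i\circ\Phi_t^{i,j})_i$ vanishes almost everywhere outside of $\Omega$. Then $m(\Omega)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Fix $j\geq1$ and $t\in[-1,1]$. Let $\chi_N^i=\min\{1,N\sum_{l\leq N}f_l^i\}$. These functions converge strongly to some $\chi_N$, and $\chi_N$ increases to $1_\Omega$ as $N\to\infty$. By assumption, every weak limit of a subsequence of $\chi^i_N\circ\Phi_t^{i,j}$ is at most $1_\Omega$. Therefore:
\begin{equation*}
\limsup_i\int\chi_N^i\,J_{-t}^{i,j}\,dm_i=\limsup_i\int\chi_N^i\circ\Phi_t^{i,j}\,dm_i\leq m(\Omega).
\end{equation*}
The functions $g_j^i$ are uniformly Lipschitz, so there is a constant $C_j$ with:
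\begin{equation*}
J^{i,j}_{-t}=\exp\int_0^t\mu_j^i\,g_j^i\circ\Phi^{i,j}_{-\tau}\,d\tau\geq1+t\mu_j^ig_j^i-C_jt^2.
\end{equation*}
Letting $i\to\infty$ and then $N\to\infty$, we obtain $t\mu_j\int_\Omega g_j\,dm\leq C_jt^2$. This holds for all $t\in[-1,1]$, so $\int_\Omega g_j\,dm=0$. Thus $1_\Omega$ is orthogonal to $g_j$ for all $j\geq1$, and it is constant.
\end{proof}

\begin{theorem}\label{rank-thm}
Let Hypothesis (\ref{sequence-hyp}) be given. There is $k\in\{0,\ldots,r\}$ such that $\dim E_x=k$ for almost every $x\in X$.
\end{theorem}

\begin{proof}
Let $k$ be the essential supremum of $\dim E_x$ and let $\Omega=\{x:\dim E_x=k\}$, so that $m(\Omega)>0$. We may assume that $k\geq1$. For $\alpha=(a_1,\ldots,a_k)\in I^k$, let $\delta_\alpha^i$ be the Gram determinant of $s^i_{a_1},\ldots,s^i_{a_k}$. It converges strongly to the Gram determinant $\delta_\alpha$ of $s_{a_1},\ldots,s_{a_k}$, and $\Omega=\bigcup_\alpha\{\delta_\alpha>0\}$ up to a null set.

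Fix $\alpha$, $j$, $t\in[-1,1]$ and a subsequence. By Propositions (\ref{limit-prop}) and (\ref{tight-prop}), the $k$ sections $U_t^{i,j}s^i_{a_p}$ converge strongly along a further subsequence. Their Gram determinant then converges strongly to the Gram determinant of $k$ sections of $E$, which vanishes outside of $\Omega$. By Equation (\ref{covariance-eq}), the former determinant is $(J_t^{i,j})^k\cdot\delta^i_\alpha\circ\Phi_t^{i,j}$, and $J_t^{i,j}$ has a positive lower bound independent of $i$. The functions $\delta_\alpha^i$ thus satisfy the assumption of Lemma (\ref{zero-one-lemma}), and $m(\Omega)=1$.
\end{proof}

The theorem has a consequence for a single manifold: if a bundle has a section of low energy, then it has one in every ball.

\begin{corollary}
For all $L,\rho>0$ there is a constant $A=A(n,\kappa,D,r,\Lambda,L,\rho)$ with the following property. If Hypothesis (\ref{bundle-hyp}) holds and the lowest eigenvalue of $H$ is at most $L$, then every ball of radius $\rho$ in $M$ supports a nonzero Lipschitz section $u$ with $Q(u)\leq A\|u\|_2^2$.
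\end{corollary}

\begin{proof}
Otherwise, we find a sequence of counterexamples with $A=i$, on balls centered at points $x_i$. For $i\geq L$ these balls are proper subsets, so by Gromov's compactness theorem we may assume that Hypothesis (\ref{sequence-hyp}) holds and that $x_i\to x$. Since $I\neq\emptyset$, we have $k\geq1$. Let $\varphi=\max\{0,\frac\rho2-\operatorname{dist}(x,\cdot)\}$. As $m$ has full support, Theorem (\ref{rank-thm}) provides $a\in I$ with $\varphi s_a\neq0$. For large $i$, the sections $\varphi s_a^i$ are supported in the given balls and have bounded Rayleigh quotients, which is a contradiction.
\end{proof}

\section{The Limit Operator}\label{operator-sec}

We can now state and prove our main theorem.

\begin{theorem}\label{main-thm}
Let Hypothesis (\ref{sequence-hyp}) be given. After passing to a subsequence, there exist:
\begin{enumerate}
\item a Hermitian bundle $E$ over $X$ of constant rank $k\in\{0,\ldots,r\}$,
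\item a metric connection $(\mathscr{T},\mathscr{S},\nabla)$ on $E$,
\item a measurable field $V$ of nonnegative self-adjoint endomorphisms of $E$,
\end{enumerate}
such that the quadratic form:
\begin{equation*}
u\in\mathscr{S}\longmapsto\int_X|\nabla u|^2+\ip{Vu}{u}\,dm
\end{equation*}
is finite and closable, and the operator $H$ associated with its closure has compact resolvent. If $k=0$, then $\lambda_1^i\to\infty$. If $k\geq1$, then for every $a$ the eigenvalue $\lambda_a^i$ converges to the $a$-th eigenvalue of $H$, and the $s_a^i$ converge strongly to an orthonormal basis of eigensections of $H$.
\end{theorem}

\begin{proof}
Let $E$ be the limit bundle, whose rank $k$ is constant by Theorem (\ref{rank-thm}). If $k=0$ then $I=\emptyset$ and we are done. Otherwise $L^2(E)$ is infinite dimensional, so every $\lambda_a$ is finite by Proposition (\ref{limit-prop}), and $\lambda_a\to\infty$ by Equation (\ref{Kato-eq}). We define $H$ by $Hs_a=\lambda_as_a$, and we denote its quadratic form by $Q$. It remains to compute $Q$, which we do through four claims.

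Call a sequence $(\varphi^i)$ \emph{admissible} when it is given by a fixed complex polynomial in the functions $g^i_j$ and $h^i_{ab}$. It converges strongly to the same polynomial $\varphi$ in the $g_j$ and $h_{ab}$. Let $\mathscr{T}$ be the $\ast$-algebra of these limits, and let $\mathscr{S}$ be the $\mathscr{T}$-module generated by the $s_a$. We write $T_N$ for the projection on the span of the eigenfunctions of index at most $N$, on $M_i$ or on $X$.

\begin{claim}\label{admissible-claim}
If $(\varphi^i)$ is admissible, then $\|\varphi^i\|_\infty+\|d\varphi^i\|_4+\|\Delta\varphi^i\|_2$ is bounded, $\varphi\in W^{1,2}(X)$, and:
\begin{equation*}
\lim_{N\to\infty}\limsup_i\|d(\varphi^i-T_N\varphi^i)\|_2=0.
\end{equation*}
Moreover, $\ip{d\varphi^i}{dg^i_l}$ converges weakly to $\ip{d\varphi}{dg_l}$ for every $l$.
\end{claim}

By Lemma (\ref{L4-lemma}), bounds on $\|\varphi^i\|_\infty$ and $\|\Delta\varphi^i\|_2$ imply a bound on $\|d\varphi^i\|_4$, and are therefore stable under products. They hold for $g_j^i$. They hold for $h^i_{ab}$ by Equation (\ref{eigen-bound-eq}), since:
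\begin{equation*}
\Delta h^i_{ab}=(\lambda_a^i+\lambda_b^i)h^i_{ab}-2\ip{W_is_a^i}{s_b^i}-2\ip{\nabla s_a^i}{\nabla s_b^i}.
\end{equation*}
Fatou's lemma for the eigenfunction expansions gives $\varphi\in W^{1,2}(X)$. The displayed limit follows from $\|d(\varphi^i-T_N\varphi^i)\|_2^2\leq\|\Delta\varphi^i\|_2^2/\mu^i_{N+1}$. Last, the Leibniz rule gives, on $X$ as on each $M_i$:
\begin{equation*}
2\int g_p\ip{dg_j}{dg_l}=(\mu_j+\mu_l-\mu_p)\int g_pg_jg_l.
\end{equation*}
The uniformly bounded functions $\ip{dg_j^i}{dg_l^i}$ thus converge weakly to $\ip{dg_j}{dg_l}$. The general case follows by replacing $\varphi^i$ with $T_N\varphi^i$ and letting $N\to\infty$.

\medskip

We next apply Remark (\ref{Gram-rmk}) to the derivatives of the eigensections. Consider the following sections of $(T^\ast M_i\otimes E_i)\oplus E_i$:
\begin{equation*}
\sigma_a^i=(\nabla s_a^i,W_i^{1/2}s_a^i)\qquad\text{and}\qquad\tau^i_{ja}=(dg_j^i\otimes s_a^i,0).
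\end{equation*}
Each of these sequences is bounded in $L^4$. Along a subsequence, all their pointwise inner products converge weakly, and the limits define a Hermitian bundle $\widehat{E}$ with sections $\sigma_a$ and $\tau_{ja}$. By Claim (\ref{admissible-claim}), we have $\ip{\tau_{ja}}{\tau_{lb}}=\ip{dg_j}{dg_l}h_{ab}$. We may thus identify $T^\ast X\otimes E$ with the subbundle of $\widehat{E}$ spanned by the $\tau_{ja}$, so that $\tau_{ja}=dg_j\otimes s_a$. We define $\nabla s_a$ and $\nu_a$ by the orthogonal decomposition:
\begin{equation*}
\sigma_a=\nabla s_a+\nu_a,\qquad\nabla s_a\in T^\ast X\otimes E,\qquad\nu_a\perp T^\ast X\otimes E.
\end{equation*}

\begin{claim}\label{energy-claim}
If $u=\sum_a\varphi_as_a$ is a finite sum with $\varphi_a\in\mathscr{T}$, then:
\begin{equation}\label{energy-eq}
Q(u)=\int\Big|\sum_a(d\varphi_a\otimes s_a+\varphi_a\nabla s_a)\Big|^2+\Big|\sum_a\varphi_a\nu_a\Big|^2\,dm<\infty.
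\end{equation}
\end{claim}

Choose admissible sequences $\varphi_a^i\to\varphi_a$ and let $u_i=\sum_a\varphi_a^is_a^i$, which converges strongly to $u$. We have:
\begin{equation*}
H_i(\varphi s)=\varphi H_is+(\Delta\varphi)s-2\nabla_{\nabla\varphi}s,
\end{equation*}
so $\|H_iu_i\|_2$ is bounded by Claim (\ref{admissible-claim}) and Equation (\ref{eigen-bound-eq}). As $\sum_{b>N}\lambda_b^i|(u_i|s^i_b)|^2\leq\|H_iu_i\|_2^2/\lambda^i_{N+1}$, we conclude that $Q_i(u_i)\to Q(u)<\infty$.

On the other hand, $Q_i(u_i)=\|\sum_a(d\varphi^i_a\otimes s_a^i+\varphi^i_a\sigma_a^i)\|_2^2$. Let us replace $d\varphi_a^i$ by $dT_N\varphi^i_a$ in this expression. The integrand becomes a finite sum of inner products of the $\sigma_a^i$ and $\tau^i_{ja}$, with coefficients which are uniformly bounded and converge strongly. Its integral therefore converges to $\|\sum_a(dT_N\varphi_a\otimes s_a+\varphi_a\sigma_a)\|_2^2$. Since the $s_a^i$ are uniformly bounded, Claim (\ref{admissible-claim}) allows us to let $N\to\infty$. Hence $Q(u)=\|\sum_a(d\varphi_a\otimes s_a+\varphi_a\sigma_a)\|_2^2$, which is Equation (\ref{energy-eq}).

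\begin{claim}\label{connection-claim}
The formula $\nabla\sum_a\varphi_as_a=\sum_a(d\varphi_a\otimes s_a+\varphi_a\nabla s_a)$ defines a metric connection $(\mathscr{T},\mathscr{S},\nabla)$.
\end{claim}

If $\sum_a\varphi_as_a=0$, then both terms of Equation (\ref{energy-eq}) vanish, so $\nabla$ is well defined. It satisfies the Leibniz rule by construction, and the first two conditions of Definition (\ref{connection-def}) are clear. On $M_i$, we have:
\begin{equation*}
\ip{dh^i_{ab}}{dg_j^i}=\ip{\sigma_a^i}{\tau^i_{jb}}+\ip{\tau^i_{ja}}{\sigma_b^i}.
\end{equation*}
We take weak limits by Claim (\ref{admissible-claim}). Since the $dg_j$ span $T^\ast X$, we obtain $dh_{ab}=\ip{\nabla s_a}{s_b}+\ip{s_a}{\nabla s_b}$. The Leibniz rule extends this identity to $\mathscr{S}$.

\begin{claim}\label{potential-claim}
There is a measurable field of linear maps $\Theta_x:E_x\to\widehat{E}_x$ such that $\Theta s_a=\nu_a$ almost everywhere, for all $a$.
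\end{claim}

Fix $\alpha=(a_1,\ldots,a_k)$ and an index $b\notin\{a_1,\ldots,a_k\}$. Form the determinant of size $k+1$ whose rows are $(h_{ca_1},\ldots,h_{ca_k},s_c)$ for $c=a_1,\ldots,a_k,b$. Expanding along the last column gives a section $\sum_c\varphi_cs_c$, with $\varphi_c\in\mathscr{T}$ and $\varphi_b=\delta_\alpha$. Since $E$ has rank $k$, the rows are linearly dependent almost everywhere, and this section is zero. By Equation (\ref{energy-eq}), we then have $\sum_c\varphi_c\nu_c=0$ as well.

For almost every $x$, let $\alpha$ be the first tuple, in a fixed enumeration, with $\delta_\alpha(x)>0$. We define $\Theta_x$ on the basis $(s_{a_p}(x))_p$ of $E_x$ by $\Theta_xs_{a_p}(x)=\nu_{a_p}(x)$. The two relations above show that $\Theta_xs_b(x)=\nu_b(x)$ for every $b$. This proves the claim.

\medskip

We set $V=\Theta^\ast\Theta$. Equation (\ref{energy-eq}) now reads $Q(u)=\int|\nabla u|^2+\ip{Vu}{u}\,dm$ for $u\in\mathscr{S}$. As $\mathscr{S}$ contains every $s_a$, it is a core for the closed form $Q$, and our theorem is proven.
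\end{proof}

\begin{remark}
If the Riemann tensors of the $M_i$ are bounded in $L^2(m_i)$, then Theorem (\ref{main-thm}) applies to the Hodge Laplacian on one-forms, shifted by $\kappa$, with $W_i=\Ric+\kappa$.
\end{remark}

\section{Convergence of Principal Bundles}

We now give a geometric meaning to the integer $k$. Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $\mathcal{P}_i\to M_i$ be principal $G$-bundles with connections. We give $\mathcal{P}_i$ the metric for which the fibers are copies of $G$, the horizontal spaces are orthogonal to the fibers, and the projection is a Riemannian submersion.

Nets in $M_i$ and in $G$ provide nets in $\mathcal{P}_i$, so a subsequence of $(\mathcal{P}_i)$ converges to a compact metric space $Y$. We realize this convergence inside a compact metric space. By the Arzel\`a-Ascoli theorem, we may assume that the actions and the projections converge too. Thus $G$ acts on $Y$ by isometries, and $Y/G=X$. We denote the stabilizer of $y\in Y$ by $G_y$.

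We shall use four classical facts about actions of $G$ on metric spaces \cite[Chapters 0--II]{Bredon}:
\begin{enumerate}
\item[(a)] all points near a point $y$ have stabilizers conjugate to subgroups of $G_y$,
\item[(b)] if all stabilizers are conjugate to $K$, then the orbit map is a locally trivial bundle with fiber $G/K$,
\item[(c)] every closed subgroup of $G$ is the stabilizer of a vector in some finite dimensional unitary representation $R$,
\item[(d)] every vector of $R$ fixed by $G_y$ is the value at $y$ of a continuous equivariant map to $R$.
\end{enumerate}
On $Y$, the map in (d) can be uniformly approximated by Lipschitz equivariant maps, by averaging Lipschitz approximations over $G$.

\begin{theorem}\label{principal-thm}
Let Hypothesis (\ref{base-hyp}) be given, and assume that the curvatures of the connections on $\mathcal{P}_i$ are uniformly bounded in $L^\infty$. There exist a closed subgroup $K$ of $G$ and an open set $\Omega\subseteq X$ with $m(\Omega)=1$ such that:
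\begin{enumerate}
\item over $\Omega$, all stabilizers are conjugate to $K$, and $Y\to X$ is a locally trivial bundle with fiber $G/K$,
\item every stabilizer in $Y$ contains a conjugate of $K$,
\item for every finite dimensional unitary representation $R$ of $G$, the rank given by Theorem (\ref{main-thm}) for $E_i=\mathcal{P}_i\times_GR$ and $W_i=0$ is the dimension of the space $R^K$ of $K$-fixed vectors.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify sections of $\mathcal{P}_i\times_GR$ with equivariant maps $\mathcal{P}_i\to R$, and we begin with two observations.

First, every Lipschitz equivariant map $f:Y\to R$ has a \emph{lift}, by which we mean a sequence of smooth sections with bounded supremum and energy which converges uniformly to $f$. To obtain it, we extend $f$ to a Lipschitz map on the ambient space, restrict it to $\mathcal{P}_i$, average over $G$, and apply the heat semigroup for a sufficiently short time depending on $i$.

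Second, let $v_i$ be sections with bounded $L^2$ norms in the ranges of $1_{[0,L]}(H_i)$. By Equation (\ref{Kato-eq}) and Lemma (\ref{Lipschitz-lemma}), they are uniformly bounded and uniformly Lipschitz on $\mathcal{P}_i$. A subsequence thus converges uniformly to a continuous equivariant map $Y\to R$.

Among the stabilizers of points of $Y$ with least dimension, let $K$ be one with the fewest components. Let $Y_0$ be the set of points whose stabilizer is conjugate to a subgroup of $K$. By the choice of $K$, these stabilizers are conjugate to $K$ itself. By (a), the set $\Omega=Y_0/G$ is open, and it is not empty, so $m(\Omega)>0$. Let us prove that $m(\Omega)=1$. If $K=G$ then $\Omega=X$, so we assume that $K\neq G$.

By (c), we choose $R$ in which $K$ is a stabilizer. Let $O$ be the set of vectors of $R$ whose stabilizer is conjugate to a subgroup of $K$. It is an open invariant cone which does not contain $0$. The function $\psi=\operatorname{dist}(\cdot,R\setminus O)$ is therefore $G$-invariant, $1$-Lipschitz and positively homogeneous. If $f:Y\to R$ is equivariant, then $G_y$ fixes $f(y)$, and so:
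\begin{equation}\label{vanishing-eq}
\psi\circ f=0\text{ outside of }Y_0.
\end{equation}
Together with (d), this provides countably many Lipschitz equivariant maps $f_l$ such that $Y_0=\bigcup_l\{\psi\circ f_l>0\}$. Let $(u_l^i)_i$ be a lift of $f_l$. The functions $\psi(u_l^i)$ on $M_i$ converge uniformly to the function $\psi\circ f_l$ on $X$. Since $\psi$ is invariant and homogeneous:
\begin{equation}\label{psi-eq}
\psi(U_t^{i,j}u_l^i)=(J_t^{i,j})^{1/2}\cdot\psi(u_l^i)\circ\Phi^{i,j}_t.
\end{equation}

Fix $l$, $j$ and $t\in[-1,1]$, and let $w$ be a weak limit of a subsequence of $\psi(U_t^{i,j}u_l^i)$. Let $\delta>0$. By Proposition (\ref{tight-prop}), there is $L$ such that $v_i=1_{[0,L]}(H_i)U_t^{i,j}u_l^i$ lies within $\delta$ of $U_t^{i,j}u_l^i$ in $L^2$, for all $i$. By our second observation, a further subsequence of $(v_i)$ converges uniformly to an equivariant map $f$. Then $\|w-\psi\circ f\|_2\leq\delta$, so the $L^2$ norm of $w$ on $X\setminus\Omega$ is at most $\delta$ by Equation (\ref{vanishing-eq}). Thus $w$ vanishes almost everywhere outside of $\Omega$. By Equation (\ref{psi-eq}), Lemma (\ref{zero-one-lemma}) applies to the functions $\psi(u_l^i)$, and $m(\Omega)=1$.

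Assertion (1) now follows from (b). Since $\Omega$ is dense, Assertion (2) follows from (a).

Last, let $R$ be arbitrary. Along a subsequence, the eigensections $s_a^i$ with $a\in I$ converge uniformly to equivariant maps, whose inner products are the $h_{ab}$. Their values at $y$ are fixed by $G_y$, so $k\leq\dim R^K$. Conversely, (d) provides $\dim R^K$ Lipschitz equivariant maps which are linearly independent at some point of $Y$, hence over an open subset of $X$. By Proposition (\ref{limit-prop}), their lifts converge along a subsequence to sections of $E$ with the same Gram determinant. Therefore $k\geq\dim R^K$.
\end{proof}

\section{Examples}

We conclude with three examples which delimit our theorems. In all of them $W_i=0$, and $(\varepsilon_i)$ is a sequence of positive numbers converging to $0$.

\begin{example}\label{potential-ex}
Every rank occurs, and potentials appear. Let $X$ be a Riemannian manifold, let $(E,\nabla)$ be a smooth Hermitian bundle of rank $k\leq r$ over $X$ with a unitary connection, and let $A$ be a smooth self-adjoint endomorphism of $E$. On $M_i=X\times(\R/\varepsilon_i\Z)$, with second coordinate $y$, we give the pullback of $E$ the connection $\nabla+\sqrt{-1}A\,dy$, whose curvature is bounded independently of $i$. We add $r-k$ copies of the flat line bundle with holonomy $-1$ around the circle. By Fourier expansion in $y$, the operator $H_i$ is a direct sum of copies of:
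\begin{equation*}
\nabla^\ast\nabla+\left(A+\frac{2\pi l}{\varepsilon_i}\right)^2\qquad\text{and}\qquad\Delta+\frac{(2l+1)^2\pi^2}{\varepsilon_i^2},\qquad l\in\Z.
\end{equation*}
The limit is $\nabla^\ast\nabla+A^2$ on $E$. In particular, every covariant Schr\"odinger operator with a smooth positive definite potential is a limit of connection Laplacians with bounded curvature.
\end{example}

\begin{example}
The curvature bound cannot be omitted. In Example (\ref{potential-ex}), take $k=r=1$ and the trivial connection on $X$, and replace $A$ by $c_i\varphi$, where $\varphi$ is a smooth real function whose zero set is a small closed ball. Let $c_i\to\infty$, as slowly as we wish, with $c_i\varepsilon_i\to0$. Definition (\ref{limit-def}) still makes sense. For large $i$, the eigensections with bounded eigenvalue are eigenfunctions of $\Delta+c_i^2\varphi^2$, so their limits vanish outside of the ball. On the other hand, smooth functions supported in the ball have bounded energy. The limit bundle thus has rank $1$ on the ball and rank $0$ elsewhere.
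\end{example}

\begin{example}
Exceptional points exist. Let $M_i$ be the flat Klein bottle obtained as the quotient of $(\R/2\pi\Z)\times(\R/2\varepsilon_i\Z)$ by $(x,y)\mapsto(-x,y+\varepsilon_i)$. Let $E_i$ be the flat line bundle whose sections are the functions with $u(-x,y+\varepsilon_i)=-u(x,y)$. Then $X=[0,\pi]$, and the surviving eigensections are the functions $\sin(lx)$ for $l\geq1$. Here $k=1$, $V=0$, and $H$ is the Dirichlet Laplacian, so the domain $\mathscr{S}$ in Theorem (\ref{main-thm}) can encode boundary conditions. In the limit of the unit circle bundles, the stabilizers are trivial over $(0,\pi)$ and equal to $\{\pm1\}$ over the two endpoints. Thus $\Omega$ need not be all of $X$ in Theorem (\ref{principal-thm}).
\end{example}

\end{document}
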